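\documentclass[showpacs,preprintnumbers]{revtex4}
\usepackage{amsfonts,amssymb,amsmath}
\allowdisplaybreaks
\newcommand{\Bm}{\mathcal{B}}
\newcommand{\Ric}{\mathcal{R}}
\newcommand{\Se}{\Sigma^{(e)}}
\newcommand{\Si}{\Sigma^{(i)}}
\begin{document}
\title{Radiating shells around a void in non-linearly magnetized chameleonic Brans-Dicke gravity: a sharp existence criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a magnetized spherical fluid in chameleonic Brans-Dicke theory can be joined, without surface layers, to an inner void and an outer Vaidya space-time. For the coupling $f=\phi^n$ and the non-linear magnetic parameter $\chi>0$, an untrapped fluid with $\rho-P_r-2P_\perp>\delta>0$ can remain so matched for one round trip of light if and only if $0<n<2$ and $\delta<n^2/[16\chi(4-n^2)]$. Throughout this range we construct radiating quasi-homologous solutions of zero complexity. They satisfy the metric equations, the scalar wave equation and all the junction conditions. Their scalar field is not constant, their temperature is positive, and their total matter obeys the dominant energy condition.
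\end{abstract}
\maketitle

\section{Introduction}

Analytic models of gravitational collapse begin with Oppenheimer and Snyder \cite{OS}. Santos \cite{Santos} found the conditions under which a heat conducting star can be joined to the Vaidya metric. Herrera \cite{H18} proposed the structure scalar $Y_{TF}$ as a measure of the complexity of a fluid sphere, and the notion was extended to evolving fluids in \cite{HDO18}. Herrera \emph{et al.} \cite{HDO20} then combined $Y_{TF}=0$ with quasi-homologous $(Q_h)$ evolution and obtained several solutions in general relativity (GR), some with a central cavity. Other cavity and envelope models in GR are given in \cite{HLS,ZG}.

Chameleonic Brans-Dicke (CBD) theory couples the scalar $\phi$ of \cite{BD} to the matter Lagrangian through a function $f(\phi)$ \cite{CB,DB}. Yousaf \emph{et al.} \cite{Y} added the averaged non-linear magnetic field of \cite{DL} and carried the models of \cite{HDO20} over to this theory. They proposed that a void inside a dissipative fluid can meet the Darmois conditions. Their metrics, however, contain integrals of the unknown scalar, whose wave equation is left unsolved. None of their dissipative models is matched on both boundaries over an interval of time.

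The matching is harder than in GR because $\phi$ and its normal derivative must also be continuous \cite{AMM}. In $f(R)$ gravity the analogous conditions generically spoil the matchings of GR \cite{Sen}, and they severely restrict homogeneous collapse \cite{Gos,Cas,Cha}. Bidlan \emph{et al.} \cite{Bid} use a generalized Vaidya exterior for a homogeneous Brans-Dicke interior. It is also known that an electromagnetic Lagrangian sources a dilaton \cite{GM}, and that special couplings to matter can cancel a scalar source \cite{MH}.

The purpose of this paper is to decide when the void proposed in \cite{Y} exists. We prove an obstruction that requires neither homogeneity nor a special pattern of evolution. We then show that it is sharp, by constructing complete $Q_h$ solutions of zero complexity in which the magnetic field screens the scalar charge of the fluid. Section II contains the field equations, and Sec. III the matching conditions and the obstruction. In Sec. IV we integrate the $Q_h$ and complexity conditions. Section V gives the transport equation. The models and the existence criterion are obtained in Sec. VI, and Sec. VII summarizes the results.

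\section{Field equations of magnetized CBD theory}

We set the magnetic permeability to one and use the action
\begin{equation}\label{action}
\int\sqrt{-g}\,\Big[\phi\Ric-\frac{\omega}{\phi}(\nabla\phi)^2-U(\phi)+2f(\phi)\big(L^m+L^{ME}\big)\Big]d^4x .
\end{equation}
Here $\Ric$ is the Ricci scalar, $\phi>0$, $2\omega+3>0$, and $f>0$ and $U$ are smooth. The factor 2 gives the metric equations the normalization of \cite{Y},
\begin{align}\label{metric}
\phi\,G_{\mu\nu}&=f\,(T^m_{\mu\nu}+T^B_{\mu\nu})+T^\phi_{\mu\nu},\\
T^\phi_{\mu\nu}&=\phi_{;\mu\nu}-g_{\mu\nu}\Box\phi+\frac{\omega}{\phi}\Big[\phi_{,\mu}\phi_{,\nu}-\frac12g_{\mu\nu}(\nabla\phi)^2\Big]-\frac U2g_{\mu\nu}.\nonumber
\end{align}
The fluid has density $\rho^m$, pressures $P^m_r$ and $P^m_\perp$, heat flux $q^m$, and trace $T^m=-\rho^m+P^m_r+2P^m_\perp$. The averaged magnetic field has mean square $\Bm^2$ and acts as a comoving perfect fluid \cite{DL,Y}, with
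\begin{equation}\label{mag}
\rho^B=-L^{ME}=\frac{\Bm^2}{2}-4\chi\Bm^4,\qquad P^B=\frac{\Bm^2}{6}-\frac{20}{3}\chi\Bm^4,\qquad \chi\ge0 .
\end{equation}
Writing $J=\Bm^2(1-16\chi\Bm^2)$, we have
\begin{equation}\label{J}
T^B=-16\chi\Bm^4,\qquad \rho^B+P^B=\tfrac23J,\qquad L^{ME}=\tfrac14T^B-\tfrac12J .
\end{equation}
Thus the field obeys the null energy condition when $16\chi\Bm^2\le1$.

Varying $\phi$ and using the trace of Eq. \eqref{metric} gives
\[
(2\omega+3)\Box\phi=f(T^m+T^B)-2\phi f_{,\phi}(L^m+L^{ME})+W,\qquad W=\phi U_{,\phi}-2U .
\]
For the fluid we take $L^m=T^m/4$, the choice implicit in \cite{Y}. With $n=\phi f_{,\phi}/f$ and $c=1-n/2$, the wave equation becomes
\begin{equation}\label{wave}
(2\omega+3)\Box\phi=S+W,\qquad S=f\big[c\,(T^m+T^B)+\zeta\,nJ\big],
\end{equation}
where $\zeta=1$. The equation displayed in \cite{Y} has $\zeta=0$. It amounts to replacing $L^{ME}$ by $T^B/4$, which disagrees with Eq. \eqref{J} even for a Maxwell field. We take $\zeta=1$ unless stated otherwise, and we settle the case $\zeta=0$ as well.

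We assume that the potential has a vacuum value $\phi_0$ with
\begin{equation}\label{pot}
U(\phi_0)=0,\qquad (\phi-\phi_0)\,W(\phi)\ge0 .
\end{equation}
In other words, the Einstein frame potential $U/\phi^2$ is a single well. Examples are $U=0$ and positive multiples of $(\phi-\phi_0)^2$.

\subsection{Kinematical variables and the mass function}

In comoving coordinates the interior metric is
\begin{equation}
ds^2=-A^2dt^2+B^2dr^2+R^2d\Omega^2 .
\end{equation}
Dots and primes denote $\partial_t$ and $\partial_r$. We put $D_T=A^{-1}\partial_t$, $D_l=B^{-1}\partial_r$ and
\[
V=D_TR,\quad E=D_lR,\quad a=\frac{D_lA}{A},\quad H=\frac{D_TB}{B},\quad \sigma=H-\frac VR,\quad m=\frac R2\,(1+V^2-E^2).
\]
Here $a$ is the acceleration, $\sigma$ the shear and $m$ the Misner-Sharp mass. Let $\mu$, $P_r$, $P_\perp$ and $q$ be the density, pressures and outward flux of the Einstein tensor. They obey the standard geometric identities \cite{HDO20}
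\begin{align}\label{qP}
q&=\frac2R\,(D_lV-HE),& P_r&=\frac2R\,(aE-D_TV)-\frac{2m}{R^3},\\ \label{mass}
D_lm&=\frac{R^2}{2}\,(\mu E+qV),& D_Tm&=-\frac{R^2}{2}\,(P_rV+qE),
\end{align}
and $\Ric=\mu-P_r-2P_\perp$.

\subsection{The complexity factor}

The complexity factor is the trace-free part of the electric Riemann tensor. Equations (35) and (37) of \cite{HDO20} can be written as
\begin{equation}\label{Y}
Y_{TF}=\frac\mu2-(P_r-P_\perp)-\frac{3m}{R^3}
=\frac{R}{AB}\Big(\frac{A'}{BR}\Big)'-\frac{\partial_t(BR\sigma)}{ABR}.
\end{equation}
Both expressions are geometric, so they hold unchanged in CBD theory.

\section{Matching conditions in magnetized CBD gravity}

The fluid lies between two comoving surfaces $\Si$ and $\Se$, whose values carry the subscripts $i$ and $e$. The void inside $\Si$ is flat and has constant $\phi$. Outside $\Se$ there is outgoing null radiation, with the Vaidya metric
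\[
ds^2=-\Big(1-\frac{2M(u)}{y}\Big)du^2-2\,du\,dy+y^2d\Omega^2,\qquad M>0 .
\]

This metric forces a spherical scalar field to be constant. Indeed, for $\Phi=\int\phi^\omega d\phi$, Eq. \eqref{metric} makes $\Phi_{;\mu\nu}$ a combination of $g_{\mu\nu}$ and $u_{,\mu}u_{,\nu}$. The $yy$ component gives $\Phi=\alpha(u)+\beta(u)y$. Equating the trace over the $(u,y)$ plane with the angular trace gives $3M\beta=(\beta-\alpha_{,u})y$, so $\beta=\alpha_{,u}=0$. The constant is a zero of $U$, and we take it as $\phi_0$.

For $2\omega+3\neq0$, the absence of surface layers is equivalent to the Darmois conditions together with continuity of $\phi$ and its normal derivative \cite{AMM}. The bounded term $f(L^m+L^{ME})$ adds no surface contribution. With the Darmois conditions of \cite{Santos,HDO20}, the full list is
\begin{align}\label{je}
&m=M,\quad P_r=q,\quad \phi=\phi_0,\quad \phi'=0 &&\text{on }\Se,\\ \label{ji}
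&m=0,\quad P_r=q=0,\quad \nabla\phi=0 &&\text{on }\Si .
\end{align}

A \emph{matched shell} is a solution of Eqs. \eqref{metric}, \eqref{wave}, \eqref{je} and \eqref{ji} in which $A,B,R,\phi$ are of class $C^2$ and the spheres are untrapped, $E>|V|$. It is \emph{magnetized} if $\Bm^2>0$ and $16\chi\Bm^2<1$ in its interior. It is \emph{long-lived} if it lasts long enough for a radial light ray to travel from $\Se$ to an event $p\in\Si$ and back. The closed region bounded by these two rays and $\Se$ is denoted by $\Delta(p)$.

\subsection{An obstruction to matching}

\noindent\textbf{Theorem 1.} \emph{If $S\ge0$ throughout $\Delta(p)$, or $S\le0$ throughout $\Delta(p)$, then $S=0$ and $\phi=\phi_0$ in $\Delta(p)$. The same holds if there is no void and $p$ lies on a regular center.}

\smallskip\noindent\emph{Proof.} Choose the sign in $\psi=\pm(\phi-\phi_0)$ to agree with that of $S$. By Eqs. \eqref{wave} and \eqref{pot},
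\[
\Box\psi=m_\phi^2\psi+\tilde S,\qquad m_\phi^2=\frac{W}{(2\omega+3)(\phi-\phi_0)}\ge0,\qquad \tilde S=\frac{|S|}{2\omega+3},
\]
and $m_\phi^2$ is continuous. The null vectors $\ell_\pm=D_l\pm D_T$ both point towards increasing $r$. Since $[D_T,D_l]=aD_T-HD_l$,
\[
R\,\Box\psi=\ell_\mp(R\ell_\pm\psi)+(a\mp H)R\ell_\pm\psi+(E\pm V)\ell_\mp\psi .
\]
We use the variables $Q_\pm=-R\ell_\pm\psi$, familiar from scalar field collapse \cite{Chr}. They satisfy
\begin{equation}\label{coop}
-\ell_\mp Q_\pm=(a\mp H)Q_\pm+\frac{E\pm V}{R}\,Q_\mp+R\,(m_\phi^2\psi+\tilde S),\qquad -\ell_+\psi=\frac{Q_+}{R}.
\end{equation}
From any point of $\Delta(p)$, the rays along $\ell_\pm$ stay in $\Delta(p)$ until they reach $\Se$, where $Q_\pm=\psi=0$. Integrating along them, with $dl=B\,dr$, we get
\begin{equation}\label{volt}
Q_\pm=\int_{\ell_\mp}\Omega_\pm\Big[\frac{E\pm V}{R}\,Q_\mp+R\,(m_\phi^2\psi+\tilde S)\Big]dl,\qquad \psi=\int_{\ell_+}\frac{Q_+}{R}\,dl .
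\end{equation}
The integrating factors $\Omega_\pm=\exp\int(a\mp H)\,dl$ lie between positive constants.

All coefficients in Eq. \eqref{volt} are non-negative. Let $\mathcal N(r)$ be the largest negative part of $Q_+$, $Q_-$ and $\psi$ on the section of $\Delta(p)$ at $r$. Away from a center, $\mathcal N(r)\le C\int_r^{r_e}\mathcal N\,dr$. Gronwall's inequality gives $\mathcal N=0$, so every term under the integrals is non-negative.

At $p$ we have $Q_+=0$, because $\nabla\phi=0$ on $\Si$ and $R=0$ at a center. The first integral then forces $Q_-=0$ along the $\ell_-$ ray through $p$. Apply the formula for $Q_-$ at each point of that ray. It forces $Q_+=\tilde S=0$ along the $\ell_+$ ray from that point. These rays fill $\Delta(p)$, and the last integral gives $\psi=0$. $\square$

\subsection{Power-law coupling}

Let $f=\phi^n$, and consider a long-lived magnetized matched shell with
\begin{equation}\label{ord}
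\rho^m-P^m_r-2P^m_\perp>\delta>0 .
\end{equation}
Then $T^m+T^B<0$, and $J>0$ in the interior. Equation \eqref{wave} gives $S<0$ if $n\le0$, and $S>0$ in the interior if $n\ge2$. Theorem 1 excludes both cases.

For $0<n<2$ we have $c>0$ and
\begin{equation}\label{Sf}
\frac{S}{cf}=T^m+\hat\delta(\Bm^2),\qquad \hat\delta(\Bm^2)=\frac{n\Bm^2-8(2+n)\chi\Bm^4}{c}.
\end{equation}
If $\chi>0$, the function $\hat\delta$ has the maximum
\begin{equation}\label{star}
\delta_*=\frac{n^2}{16\chi(4-n^2)}\qquad\text{at}\qquad \Bm_*^2=\frac{n}{16\chi(2+n)}<\frac1{32\chi}.
\end{equation}
For $\delta\ge\delta_*$ we again have $S<0$. Hence $0<n<2$ and $\delta<\delta_*$ are necessary.

If $\zeta=0$, then $S=cf(T^m+T^B)$ has a strict sign unless $n=2$, so $n=2$ is necessary.

\section{Quasi-homologous condition and kinematical restrictions}

The $Q_h$ condition is $V=h(t)R$. By Eq. \eqref{qP} it gives $q=-2\sigma E/R$. On $\Si$ we have $q=0$ and $E^2=1+V^2$, so the shear must vanish there. The purely areal models of \cite{HDO20,Y} have $\dot B=0$ and $\sigma=-h(t)$. They can therefore be matched to a void only if $q\equiv0$. We need a shear that varies across the fluid.

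Take $0\le r\le r_e$, write $B=RZ$, and let $\varepsilon\ge0$ be a constant. Consider the system
\begin{equation}\label{ode}
\dot R=hAR,\qquad \dot Z=-\frac{\varepsilon rA}{R^2},\qquad \dot h=FE_i-h^2,
\end{equation}
in which $E=R'/(RZ)$ and
\begin{gather}\label{AF}
A=1+FI,\qquad I=\int_0^rZR^2dr,\qquad F(t)=\frac{b}{\mathcal D-bI}\bigg|_{r=r_e},\\ \nonumber
\mathcal D=E-E_i-h^2I,\qquad b=\frac{1+h^2R^2-E^2}{2R^2}+\frac{\varepsilon rE}{ZR^3}.
\end{gather}
We now show that a solution with $m_i=0$ initially meets all the geometric requirements.

The first of Eqs. \eqref{ode} is the $Q_h$ condition. Also $A'/(BR)=F(t)$ and $BR\sigma=-\varepsilon r$, so both terms in the last form of Eq. \eqref{Y} vanish and $Y_{TF}=0$. Using $a=FR/A$ and $D_TV=R(\dot h/A+h^2)$ in Eq. \eqref{qP}, we find
\begin{equation}\label{qPr}
q=\frac{2\varepsilon rE}{ZR^3},\qquad P_r=\frac{2F\mathcal D}{A}-\frac{2m}{R^3}.
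\end{equation}
Thus $2b=2m/R^3+q$, and the definition of $F$ is precisely the condition $P_r=q$ on $\Se$.

On $\Si$ we have $A=1$ and $q=\mathcal D=0$. Equations \eqref{ode} give
\begin{equation}\label{wall}
\dot E_i=hFR_i^2,\qquad \dot V_i=FR_iE_i .
\end{equation}
Hence $E_i^2-V_i^2$ is conserved. So $m_i$ remains zero, and then $P_r=0$ on $\Si$. The Darmois conditions hold on both surfaces, with $M=m_e$.

\section{Transport equation}

We use the truncated Israel-Stewart equation \cite{IS,HDO20} with constant conductivity $\kappa>0$ and relaxation time $\tau\ge0$. For the temperature $\mathcal T$ it reads $\tau D_Tq^m+q^m=-\kappa(A\mathcal T)'/(AB)$, so
\begin{equation}\label{temp}
\mathcal T=\frac1A\Big[A_e\mathcal T_e+\frac1\kappa\int_r^{r_e}AB\,(\tau D_Tq^m+q^m)\,dr\Big].
\end{equation}
We fix the surface value by the black body law $q^m_e=\sigma_{SB}\mathcal T_e^4$.

\section{Stellar models in magnetized CBD theory}

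\subsection{Non-dissipative geometry $(\varepsilon=0)$}

Fix $k>1$ and put $\nu=k^2-1$. We look for a solution with
\begin{equation}\label{R}
Z=1,\qquad R=\frac{R_i}{\cosh kr-(E_i/k)\sinh kr},\qquad h=-\frac{\sqrt{E_i^2-1}}{R_i}.
\end{equation}
For $E_i<k$ this is the radial profile of the shear-free solution of \cite{HDO20}. Here its time dependence is fixed by the two boundaries.

Integration gives $I=R_iR\sinh(kr)/k$. The first of Eqs. \eqref{ode} becomes
\[
\partial_t(1/R)=-h/R-hFR_i\sinh(kr)/k ,
\]
which preserves the form \eqref{R}. Next, $E'=E^2-k^2=(E_i^2-k^2)R^2/R_i^2$. It follows that
\begin{equation}\label{m0}
m=\frac{\nu R}{2}\Big(\frac{R^2}{R_i^2}-1\Big),\qquad \mathcal D=-\frac{\nu I}{R_i^2}.
\end{equation}
Let $s=R_e/R_i$, which exceeds one for small $r_e$. Then $\mathcal D-bI<0$ on $\Se$, and Eq. \eqref{AF} gives
\begin{equation}\label{A0}
A=1-\frac{s^2-1}{3s^2-1}\,\frac{R\sinh kr}{R_e\sinh kr_e}.
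\end{equation}
From Eqs. \eqref{mass}, \eqref{qPr} and \eqref{Y}, the physical variables are
\begin{equation}\label{var0}
\mu=\frac{3\nu}{R_i^2}-\frac{\nu}{R^2},\qquad P_\perp=\frac{\nu}{R_i^2}\Big(\frac2A-3\Big),\qquad P_r=P_\perp+\frac{\nu}{R^2},\qquad q=0 .
\end{equation}
The mass $M$ is constant by Eq. \eqref{mass}, and the motion is given by
\begin{equation}\label{motion}
2M=\nu R_i\,s(s^2-1),\qquad \frac1s=\cosh kr_e-\frac{E_i}{k}\sinh kr_e,\qquad dt=-\frac{dR_i}{\sqrt{E_i^2-1}} .
\end{equation}

We start from $R_i=R_0$, $E_i=\sqrt2$ and follow the collapse down to a fixed radius $R_1\in(0,R_0)$. Let $r_e\to0$. Then $(s-1)/r_e\to E_i$, so $R_iE_i\to\sqrt2R_0$. The quantities $A$, $R/R_i$, $E$, $\mu$, $P_r$ and $P_\perp$ are smooth in $(R_i,r/r_e,r_e)$ up to $r_e=0$. Uniformly, and together with their time derivatives,
\begin{equation}\label{thin}
A\to1,\qquad \frac mR\to0,\qquad (\mu,P_r,P_\perp,\Ric)\to\frac{\nu}{R_i^2}\,(2,0,-1,4).
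\end{equation}
The duration of the collapse tends to a positive limit, whereas light crosses the fluid in a time $O(R_0r_e)$. For small $r_e$ the shell is therefore untrapped and lasts for as many round trips as we wish.

\subsection{Dissipative geometry $(\varepsilon>0)$}

Fix such an $r_e$. The right-hand sides of Eqs. \eqref{ode} involve $R'$ only through the two numbers $E_i$ and $E_e$. The system is thus an ordinary differential equation for $(R,Z,h)$ in the Banach space $C^4[0,r_e]\times C^4[0,r_e]\times\mathbb R$. Its vector field is analytic in $(R,Z,h,\varepsilon)$ near the compact orbit just found, since $R$, $Z$ and $(\mathcal D-bI)_e$ do not vanish there.

Solutions of such an equation depend analytically on parameters \cite{Dieu}. For small $\varepsilon$, the solution with the same initial data therefore exists on the same time interval. It is a convergent power series in $\varepsilon$ whose leading term is Eqs. \eqref{R}--\eqref{motion}, and it is analytic in $t$.

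The strict inequalities $A>0$, $E>|V|$, $h<0$ and $M>0$ persist. By Sec. IV the geometry is $Q_h$, has $Y_{TF}=0$ and satisfies the Darmois conditions exactly. Moreover $q>0$ for $r>0$, and
\begin{equation}
\dot M=-\tfrac12\big[AR^2q\,(E+V)\big]_e<0 .
\end{equation}

\subsection{The scalar and magnetic fields}

Now let $\omega\ge0$, and let $f$ be any coupling with $0<n(\phi_0)<2$. For a given geometry and scalar field, define $K_{\mu\nu}=\phi G_{\mu\nu}-T^\phi_{\mu\nu}$. Equation \eqref{metric} is then equivalent to
\begin{equation}\label{Tm}
T^m_{\mu\nu}=f^{-1}K_{\mu\nu}-T^B_{\mu\nu},
\end{equation}
which determines the four fluid variables. The trace of $K_{\mu\nu}$ is $-\phi\Ric+3\Box\phi+\omega(\nabla\phi)^2/\phi+2U$. Inserting it in Eq. \eqref{wave} gives
\begin{equation}\label{Jeq}
nfJ=\gamma\,\Box\phi+c\Big[\phi\Ric-\frac\omega\phi(\nabla\phi)^2-2U\Big]-W,\qquad \gamma=2\omega+\frac{3n}{2}.
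\end{equation}
If the resulting $J$ satisfies $J\ge0$ and $64\chi J<1$, the wave equation is solved exactly by
\begin{equation}\label{Bsol}
\Bm^2=\frac{2J}{1+\sqrt{1-64\chi J}},
\end{equation}
and $32\chi\Bm^2<1$.

We choose $\phi$ so that the scalar junction conditions hold and the magnetic field vanishes on both boundaries. From here on $n$, $c$, $\gamma$ and $f_0$ denote values at $\phi_0$, and $\gamma>0$. Let $\vartheta$ be a smooth cutoff equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$. For large $N$ and $0<\eta<r_e/(4N)$, set
\begin{gather}\nonumber
w(z)=(z-1+e^{-z})\,\vartheta(z/N),\\ \label{phi}
\phi=\phi_0-\frac{c\phi_0\eta^2}{\gamma}\Big[(\Ric B^2)_i\,w\Big(\frac r\eta\Big)+(\Ric B^2)_e\,w\Big(\frac{r_e-r}{\eta}\Big)\Big].
\end{gather}
Since $w(0)=w_{,z}(0)=0$, we have $\phi=\phi_0$ and $\nabla\phi=0$ on both surfaces.

Let $d=\min(r,r_e-r)$ and $\Gamma=w_{,zz}(d/\eta)$. We have $w_{,zz}=e^{-z}$ for $z\le N$ and $w_{,zz}=O(1/N)$ for $z\ge N$. Hence
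\begin{equation}\label{Gam}
-O(1/N)\le\Gamma\le1,\qquad 1-\Gamma\ge\tfrac12\min(1,d/\eta).
\end{equation}
The field differs from $\phi_0$ only where $d\le2N\eta$. There $\phi-\phi_0$, $\phi'$ and their time derivatives are $O(d)$, and
\begin{equation}\label{phirr}
\frac{\phi''}{B^2}=-\frac{c\phi_0\Ric}{\gamma}\,\Gamma+O(d),
\end{equation}
with constants independent of $\eta$. Equation \eqref{Jeq} therefore gives $J=c\phi_0\Ric(1-\Gamma)/(nf_0)$, up to an error that is $O(\min(d,\eta))$ together with its time derivative. By Eq. \eqref{Gam},
\begin{equation}\label{Jfin}
J=\frac{c\phi_0\Ric}{nf_0}\,(1-\Gamma)\,[1+O(\eta)],
\end{equation}
and the time derivative of the last factor is also $O(\eta)$. For small $\eta$, $J$ is thus positive in the interior and zero on both boundaries.

We choose $r_e$, $\varepsilon$, $1/N$ and $\eta$ small, in this order. Below, $o(1)$ denotes terms that this choice makes uniformly as small as desired. With $\varrho=\phi_0\nu/(f_0R_i^2)$, Eqs. \eqref{thin} and \eqref{Jfin} give
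\begin{equation}\label{J0}
J\le J_0+o(1),\qquad J_0=\frac{4c\varrho}{n}.
\end{equation}
If $64\chi J_0<1$ at $R_i=R_1$, then Eq. \eqref{Bsol} applies throughout the collapse. We have obtained an exact long-lived magnetized matched shell.

\subsection{Energy conditions and temperature}

By Eq. \eqref{phirr}, the only part of $T^\phi_{\mu\nu}$ that survives as $\eta\to0$ comes from the second radial derivative of $\phi$. The total matter $K_{\mu\nu}/f$ consequently has
\begin{equation}\label{tot}
(\rho^{tot},P_r^{tot},P_\perp^{tot},q^m)=(2\varrho+\lambda,\;0,\;-\varrho-\lambda,\;0)+o(1),\qquad \lambda=\frac{4c\varrho\,\Gamma}{\gamma}\ge-o(1).
\end{equation}
The limiting tensor satisfies the dominant energy condition with a margin of at least $\varrho$. The condition therefore holds for the exact solution, heat flux included.

For the fluid alone, Eqs. \eqref{J}, \eqref{J0} and \eqref{tot} give
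\begin{equation}\label{nec}
\rho^m+P_\perp^m=\varrho-\frac23J+o(1)\ge\frac{7n-8}{3n}\,\varrho-o(1).
\end{equation}
The sum $\rho^m+P_r^m$ is larger by $\varrho+\lambda+o(1)$. Since $32\chi\Bm^2<1$, we also have $\rho^B-P^B=\Bm^2(1+8\chi\Bm^2)/3\le5J/6$. For $n>8/7$ we have $J_0<3\varrho/2$, and so
\[
\rho^m-P_r^m\ge\tfrac34\varrho-o(1),\qquad \rho^m-P_\perp^m\ge\tfrac74\varrho-o(1).
\]
Thus the fluid obeys the dominant energy condition by itself when $n>8/7$.

Let $\Bm_0^2$ be the value of Eq. \eqref{Bsol} at $J=J_0$. This root increases with $J$, so $\Bm^2\le\Bm_0^2+o(1)$. The trace of Eq. \eqref{tot} then yields
\begin{equation}\label{trace}
-T^m=4\varrho+3\lambda-16\chi\Bm^4+o(1)\ge4\varrho-16\chi\Bm_0^4-o(1)=\hat\delta(\Bm_0^2)-o(1),
\end{equation}
where $\hat\delta$ is defined in Eq. \eqref{Sf}.

On $\Se$ the heat flux $q^m=\phi_0q/f_0$ is positive and of exact order $\varepsilon$, so $\mathcal T_e$ is of order $\varepsilon^{1/4}$. In the interior, $q^m$ and $D_Tq^m$ are $O(\varepsilon)+O(\eta)$. The first term of Eq. \eqref{temp} dominates, and $\mathcal T>0$ everywhere.

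As in \cite{Y}, we have imposed no induction equation on the averaged field. A frozen-in isotropic field would conserve $\Bm^2(BR^2)^{4/3}$. Equation \eqref{Jfin} gives $D_T\ln J=-2h+o(1)$, and the expansion is $3h+o(1)$. Hence
\begin{equation}
D_T\ln\big[\Bm^2(BR^2)^{4/3}\big]=2h\,\frac{1-48\chi\Bm^2}{1-32\chi\Bm^2}+o(1).
\end{equation}
Since $h<0$, models with $48\chi\Bm_0^2<1$ lose magnetic flux, as one expects in a resistive medium.

\subsection{The existence criterion}

\noindent\textbf{Theorem 2.} \emph{Let $f=\phi^n$, $\omega\ge0$, $\chi>0$ and $\delta>0$, and let $U$ satisfy Eq. \eqref{pot}. A long-lived magnetized matched shell with $\rho^m-P^m_r-2P^m_\perp>\delta$ exists if and only if}
\begin{equation}\label{crit}
0<n<2\qquad\text{and}\qquad \delta<\frac{n^2}{16\chi(4-n^2)} .
\end{equation}
\emph{In that case it can be chosen to be radiating and quasi-homologous, with $Y_{TF}=0$, non-constant $\phi$, positive temperature and $\Bm=0$ on both boundaries. Its total matter obeys the dominant energy condition, and so does the fluid alone if $n>8/7$.}

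\emph{If the wave equation is taken with $\zeta=0$, the criterion \eqref{crit} is replaced by $n=2$, and then $\phi=\phi_0$ in every $\Delta(p)$.}

\smallskip\noindent\emph{Proof.} Necessity was shown in Sec. III B. Suppose that Eq. \eqref{crit} holds. As $R_0$ varies, the initial value of $J_0$ takes every positive value. Because $32\chi\Bm_*^2<1$, we can choose $R_0$ so that $\Bm_0=\Bm_*$ initially. Then $64\chi J_0<1$ and $\hat\delta(\Bm_0^2)=\delta_*>\delta$ at that moment.

Choose $R_1<R_0$ so close to $R_0$ that $64\chi J_0<1$ and $\hat\delta(\Bm_0^2)>\delta$ on $[R_1,R_0]$. The construction above gives a long-lived shell with the stated properties, and Eq. \eqref{trace} gives $-T^m>\delta$.

For $\zeta=0$ and $n=2$ we have $S\equiv0$, so Theorem 1 gives $\phi=\phi_0$ in every $\Delta(p)$. Conversely, take the geometry of Sec. VI B with $\phi=\phi_0$ and a small positive $\Bm^2$, and define the fluid by Eq. \eqref{Tm}. All the equations hold, and $-T^m=4\varrho-16\chi\Bm^4+o(1)$ exceeds $\delta$ when $R_0$ is small. $\square$

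\smallskip
For a Maxwell field, $\chi=0$, the same proof gives the criterion $0<n<2$ with no bound on $\delta$.

\section{Conclusions}

We have studied the full boundary value problem for a magnetized dissipative fluid between a void and a Vaidya exterior in CBD gravity. The main findings are the following.

$\bullet$ If an untrapped body stays matched for one round trip of light, its scalar source must change sign or vanish during that trip. This holds with a void or a regular center, and for any anisotropy, shear and heat flux.

$\bullet$ With the wave equation displayed in \cite{Y} and $f=\phi^n$, no long-lived matched shell satisfying Eq. \eqref{ord} exists unless $n=2$.

$\bullet$ With the wave equation that follows from the action, the magnetic field can cancel the scalar charge of the fluid exactly when $0<n<2$. The non-linear term limits this screening and produces the sharp bound \eqref{crit}.

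$\bullet$ Throughout the allowed range there are radiating $Q_h$ solutions of zero complexity that satisfy the scalar equation and every junction condition. The construction applies to any $f$ with $0<n(\phi_0)<2$. The geometry is elementary without dissipation and is a convergent series with it. By taking $R_0$ large, the void can be made to contract by any prescribed factor.

The thresholds in Theorem 2 depend on the choice $L^m=T^m/4$, whereas Theorem 1 does not. For $n<8/7$, Eq. \eqref{nec} at $\Gamma=0$ shows that the fluid in our models violates the null energy condition when considered without the magnetic field. We leave open whether other models avoid this, and whether the screening can be maintained by a frozen-in field.

\section*{Data Availability Statement}

This work is analytic and uses no data.

\end{document}
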